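# Exact phase structure of the holographic insulator/superconductor model in the three dimensional AdS soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probe holographic superconductor in the three dimensional AdS soliton analytically, at arbitrary charge density $\rho$. For every scalar mass $m^2>-1$ and every $\rho>0$, we prove that there is exactly one nodeless condensate and that it minimizes the energy at fixed charge. This includes the masses for which no stable superconductor was thought to exist. With $\Delta=1+\sqrt{1+m^2}$ and $H_x$ the harmonic number, the chemical potential obeys $d\mu/d\rho<H_{\Delta-1}-\frac12H_{2\Delta-1}$ on the whole branch, with equality in the limit $\rho\to0$. The zero of this expression, $m_*^2\approx-0.3818$, is therefore the exact threshold below which the entire branch is retrograde. Above the threshold the branch also turns back. It never reaches $\sqrt2$ times the critical chemical potential, and the constant $\sqrt2$ is optimal. For $m_*^2<m^2\le0$ there is exactly one turning point, which completes the count of nodeless solutions for $-1<m^2\le0$.

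## I. INTRODUCTION

The AdS/CFT correspondence [1] turns questions about strongly coupled matter into classical boundary value problems. A charged scalar condensing outside an AdS black hole models a superconductor [2], and the same construction works in three bulk dimensions [3].

If the black hole is replaced by the AdS soliton [4], the normal phase is a gapped insulator. In five dimensions it becomes superconducting above a critical chemical potential [5], and strong backreaction can make the transition first order [6]. Peng [7] studied the three dimensional soliton in the probe limit and obtained $\mu_c=1+\sqrt{1+m^2}$ from the linearized equation. Numerically, he found a second order transition for $-0.38<m^2\le0$. For $-1<m^2\le-0.38$ he found a condensate that grows as $\mu$ decreases, and concluded from this retrograde behavior that no stable superconductor exists there. To our knowledge, neither the threshold nor the branch far from the critical point has been determined analytically.

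Analytical studies of such models usually expand around the critical point [8,9]. The first nonlinear coefficient is essentially a two-particle binding energy, of the kind computed in AdS$_5$ in [10]. Beyond perturbation theory, Yu [11] recently used an energy identity, related to the uniqueness argument of Brezis and Oswald [12], to show that a given nodeless probe condensate in AdS$_5$ minimizes the free energy at fixed charge. In three dimensions the Maxwell field grows logarithmically, so the chemical potential depends on a reference scale [13]. A similar logarithm produces a turning point of the frequency in the planar Schrödinger–Newton system [14].

In this paper we treat the full nonlinear equations of [7]. Let $\Delta=\mu_c=1+\sqrt{1+m^2}$ and

$$s(\Delta)=H_{\Delta-1}-\tfrac12H_{2\Delta-1},\qquad H_x=\int_0^1\frac{1-z^x}{1-z}\,dz .$$

We prove the following.

1. For every $m^2>-1$ and $\rho>0$ there is exactly one nodeless solution. It depends analytically on $\rho$. Up to gauge transformations, it is the only minimizer of the energy among all configurations of that charge.
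2. The slope $d\mu/d\rho$ tends to $s(\Delta)$ as $\rho\to0$ and is smaller than $s(\Delta)$ for all $\rho>0$. The whole branch is thus retrograde if and only if $m^2\le m_*^2$, where $m_*^2$ is the unique zero of $s$.
3. For every mass, $\mu<\sqrt{\Delta(2\Delta-1)}$ on the branch, and $\mu=-\rho\ln\rho+O(\rho)$ at large density. The largest chemical potential satisfies $\mu_{\max}/\mu_c\to\sqrt2$ as $m\to\infty$.
4. For $m_*^2<m^2\le0$ the branch has exactly one turning point. It lies at $\rho<1/4$, and $\mu_{\max}<\mu_c+0.01$.

Section II sets up the equations. In section III, parts A and B prove the first statement, parts C, D and E prove the other three, and part F describes the phases at fixed chemical potential. Section IV contains our conclusions.

## II. EQUATIONS OF MOTION AND BOUNDARY CONDITIONS

With the AdS radius, the scalar charge and the tip radius scaled to one, the model is

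$$\mathcal L=-\tfrac14F^{\mu\nu}F_{\mu\nu}-|D\Psi|^2-m^2|\Psi|^2,\qquad ds^2=-r^2dt^2+\frac{dr^2}{f}+f\,d\chi^2 .\tag{1}$$

Here $D=\nabla-iA$, $f=r^2-1$ and $\chi\sim\chi+2\pi$. For $\Psi=\psi(r)$ and $A=\phi(r)dt$ the field equations are

$$(rf\psi_r)_r+\Big(\frac{\phi^2}{r}-m^2r\Big)\psi=0,\qquad \Big(\frac fr\phi_r\Big)_r=\frac{2\psi^2\phi}{r}.\tag{2}$$

As in [7], the fields are regular at $r=1$, and at infinity

$$\psi\simeq\langle O_+\rangle\, r^{-\Delta},\qquad \phi=\mu+\rho\ln r+o(1).\tag{3}$$

We call a solution *nodeless* if $\psi>0$ and $\rho>0$. Charge conjugation reverses the signs of both $\mu$ and $\rho$. All our statements refer to $\rho>0$.

Set $z=1/r^2$ and $\psi=z^{\Delta/2}u$. Primes denote $d/dz$, and dots will denote $d/d\rho$. Then (2) becomes

$$4\,[z^\Delta(1-z)u']'=z^{\Delta-1}(\Delta^2-\phi^2)\,u,\tag{4}$$

$$2\,[z(1-z)\phi']'=z^{\Delta-1}u^2\phi .\tag{5}$$

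The boundary conditions say that $u$ and $\phi-\rho\ln r$ are continuous on $[0,1]$. In particular $z^\Delta(1-z)u'$ vanishes at both ends. A regular solution of either equation that vanishes at the tip vanishes identically, by Gronwall's inequality.

We also use the coordinate $V=\frac12\ln f$, which runs over the real line, and the enclosed charge

$$Q=\phi_V=-2z(1-z)\phi'=\int_z^1x^{\Delta-1}u^2\phi\,dx .\tag{6}$$

Consider a nodeless solution and let $\phi_0$ be the value of $\phi$ at the tip. By (6), $\phi$ keeps the sign of $\phi_0$ and $|\phi|$ grows outward. Hence $\phi>0$, and $Q$ rises from $0$ to $\rho$.

The right side of (4) has zero integral and changes sign once. It follows that $\phi_0<\Delta$ and $u'<0$. The tip value of $\psi$ is therefore smaller than $\langle O_+\rangle$ at every density.

Since $u^2\phi$ decreases with $z$, eq. (6) gives

$$\epsilon\equiv\frac Q\rho\le1-z^\Delta,\qquad 0<-\phi'\le\frac{\rho\Delta}{2z},\qquad \phi\le\phi_0+\rho\Delta\ln r .\tag{7}$$

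## III. THE SCALAR CONDENSATION IN ADS SOLITON

### A. Uniqueness and stability at fixed charge

We adapt the energy identity of [11] to the logarithmically divergent energy of three dimensions. Take smooth initial data without any symmetry. They consist of $\Psi$, $\Pi=D_t\Psi/r$, a spatial vector potential with magnetic field $B$, and an electric field $\mathbf E$ obeying Gauss's law

$$\nabla\cdot\mathbf E=\sigma\equiv2\,{\rm Re}(i\Psi^*\Pi).$$

In this part, integrals carry the measure $dr\,d\chi/2\pi$. We require $\int\sigma=\rho$ and $\Psi,\Pi=O(r^{-\delta})$ for some $\delta>1$. The renormalized energy is

$$\mathcal E=\lim_{L\to\infty}\Big\{\int_{r<L}r\Big(|\Pi|^2+|\mathbf D\Psi|^2+m^2|\Psi|^2+\tfrac12\mathbf E^2+\tfrac12B^2\Big)-\tfrac12\rho^2\ln L\Big\}.\tag{8}$$

Let $(\psi,\phi)$ be a nodeless solution with the same charge, and let $E(\rho)$ be its energy. Its data are $\Pi=-i\phi\psi/r$ and $\mathbf E=\nabla\phi/r$. We claim that

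$$\mathcal E-E(\rho)=\int r\Big(\Big|\Pi+\frac{i\phi\Psi}{r}\Big|^2+\psi^2\Big|\mathbf D\frac\Psi\psi\Big|^2+\frac12\Big|\mathbf E-\frac{\nabla\phi}{r}\Big|^2+\frac12B^2\Big),\tag{9}$$

where both sides may be $+\infty$. To see this, integrate the first three terms over $r<L$. Using (2) in the second and Gauss's law in the third, we obtain respectively

$$\int\Big(r|\Pi|^2+\frac{\phi^2|\Psi|^2}{r}-\phi\sigma\Big),$$

$$\int\Big(r|\mathbf D\Psi|^2+m^2r|\Psi|^2-\frac{\phi^2|\Psi|^2}{r}\Big)+O(L^{2-2\delta}),$$

$$\int\Big(\frac r2\mathbf E^2+\phi\sigma+\frac{|\nabla\phi|^2}{2r}\Big)-\rho\,\phi(L)+o(1).$$

Together with the magnetic term, their sum is the integral in (8), plus terms independent of the data, plus $o(1)$. For the solution itself every square vanishes. Subtracting the two cases proves (9).

If the right side of (9) vanishes, then $B=0$ and in a suitable gauge $\Psi=c\psi$ with constant $c$. Gauss's law then gives $|c|=1$. So the nodeless solution is the only energy minimizer at charge $\rho$, up to gauge transformations. In particular, two nodeless solutions with the same $\rho$ coincide.

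The right side of (9) is constant along any evolution that conserves energy and charge. A small perturbation therefore stays small in this gauge invariant measure for as long as the evolution exists.

### B. Existence of the superconducting branch

Write $u=\sqrt\rho\,U$ and $\phi=\rho\ln r+v$. Define

$$\overline h=\Delta\int_0^1z^{\Delta-1}h\,dz,\qquad I[h](x)=\int_0^xz^{\Delta-1}(h-\overline h)\,dz,$$

and let $h_1=(\Delta^2-\phi^2)U$ and $h_2=U^2\phi$. For $\rho>0$ the boundary value problem is equivalent to

$$U(z)=U(0)+\overline{h_1}+\int_0^z\frac{I[h_1]}{4x^\Delta(1-x)}\,dx,\tag{10}$$

$$v(z)=v(0)+\overline{h_2}-\Delta+\rho\int_0^z\frac{x^\Delta-x+I[h_2]}{2x(1-x)}\,dx.\tag{11}$$

At $z=0$ these equations impose $\overline{h_1}=0$ and $\overline{h_2}=\Delta$, which are the conditions on the fluxes at the endpoints.

For $(U,v)$ in a bounded subset of $C[0,1]^2$, both integrands are bounded by a multiple of $1+\ln^2x$. The right sides thus define a compact polynomial map. By the Fredholm alternative, the analytic implicit function theorem applies at any solution whose linearization at fixed $\rho$ has no kernel.

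At $\rho=0$ there is the solution $U=1$, $v=\Delta$. In its linearization, (11) makes $\delta v$ constant, and $\overline{\delta h_1}=0$ gives $\delta v=0$. Then (10) makes $\delta U$ constant, and $\overline{\delta h_2}=0$ gives $\delta U=0$.

At a nodeless solution, put

$$P=4z^\Delta(1-z)u^2,\qquad R=2z(1-z)\phi^2,\qquad W=z^{\Delta-1}u^2\phi^2.\tag{12}$$

The relative variations $a=\delta u/u$ and $b=\delta\phi/\phi$ satisfy

$$(Pa')'=-2Wb,\qquad (Rb')'=2Wa .\tag{13}$$

Here $Pa'$ vanishes at both ends and $Rb'$ vanishes at $z=1$. At fixed $\rho$ we have $b(0)=0$, while $Rb'=Q\,\delta\phi-\phi\,\delta Q$ stays bounded. Multiplying the two equations by $a$ and $b$ and adding gives $\int_0^1(Pa'^2+Rb'^2)\,dz=0$. Hence $b=0$, and then $a=0$.

An analytic nodeless branch therefore starts at $\rho=0$. Suppose that its maximal interval $[0,\rho_e)$ is finite, and let $c,c'$ denote positive constants that are uniform on this interval.

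By (7), $0<\phi\le\Delta(1+\rho_e\ln r)$. Since $U\le U(0)$, eq. (10) gives $|U'|\le cU(0)(1+\ln^2z)$. So $U\ge U(0)/2$ on a fixed interval next to $z=0$. Multiplying (4) by $u$ and integrating shows that $\Delta^2\overline{U^2}\le\overline{\phi^2U^2}$. Thus

$$c'U(0)^2\le\overline{\phi^2U^2}\le\big(\overline{\phi U^2}\big)^{1/2}\big(\overline{\phi^3U^2}\big)^{1/2}\le cU(0),$$

where we used $\overline{\phi U^2}=\Delta$. This bounds $U$. Eq. (11) and $0<v(1)<\Delta$ then bound $v$.

By compactness, a subsequence converges to a solution at $\rho_e$. The limit $U$ is nonnegative and nonincreasing, and it is not identically zero because $\overline{h_2}=\Delta$. Hence $U(1)>0$ and the limit is nodeless. The implicit function theorem and part A now continue the branch past $\rho_e$, a contradiction.

The branch therefore exists for all $\rho>0$. The functions $\mu=v(0)$ and $\langle O_+\rangle/\sqrt\rho=U(0)$ are analytic on $[0,\infty)$, with values $\Delta$ and $1$ at $\rho=0$.

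### C. The exact threshold for retrograde condensation

We split the energy into its matter and electric parts, $E=\rho K+\rho^2C$, where

$$\rho K=\int_1^\infty\Big(rf\psi_r^2+m^2r\psi^2+\frac{\phi^2\psi^2}{r}\Big)dr,$$

$$2C=\lim_{V_c\to\infty}\Big(\int_{-\infty}^{V_c}\epsilon^2dV-V_c\Big)=\int_0^1\frac{\epsilon^2-(1-z)}{2z(1-z)}\,dz.\tag{14}$$

The scalar equation gives $\rho K=\int\phi\,dQ>0$. Integrating by parts with $\phi_V=Q$, we find

$$\mu=K+2\rho C.\tag{15}$$

Both $K$ and $C$ are analytic on $[0,\infty)$, and $K(0)=\Delta$.

Now consider any radial data with a positive scalar $\psi$, no vector potential and enclosed charge $Q$. Gauss's law is solved by $\Pi=-iQ_r/2\psi$. The matter energy of such data is

$$\int dV\Big[\psi_V^2+e^{2V}(\psi_V^2+m^2\psi^2)+\frac{Q_V^2}{4\psi^2}+e^{-2V}\frac{Q_V^2}{4\psi^2}\Big].\tag{16}$$

Starting from the solution of charge $\rho_1$, we build trial data of charge $\rho$:

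$$\tilde\psi(V)=\sqrt{\rho/\rho_1}\;e^{-\tau/2}\,\psi(V-\tau),\qquad \tilde Q(V)=(\rho/\rho_1)\,Q(V-\tau).$$

A shift of $V$ only rescales $f$, so these data are smooth at the tip. The four terms of (16) are multiplied by $\rho/\rho_1$ times $e^{-\tau}$, $e^{\tau}$, $e^{\tau}$ and $e^{-\tau}$, respectively. The coefficient $C$ changes to $C-\tau/2$.

Let $g=E/\rho$, and let the subscript 1 denote values at $\rho_1$. Part A gives, for some constant $N_1$ and for all $\rho$ and $\tau$,

$$g(\rho)\le K_1\cosh\tau+N_1\sinh\tau+\rho\,(C_1-\tau/2).\tag{17}$$

Equality holds at $\rho=\rho_1$, $\tau=0$. This forces $N_1=\rho_1/2$ and $\dot g(\rho_1)=C_1$. Choosing $\tau=(\rho-\rho_1)/2K_1$ yields

$$g(\rho)\le g(\rho_1)+C_1(\rho-\rho_1)-\frac{(\rho-\rho_1)^2}{8K_1}+O(|\rho-\rho_1|^3).$$

Since $\rho_1$ is arbitrary and $K=g-\rho C$, we conclude that

$$\dot g=C,\qquad \dot C\le-\frac1{4K},\qquad \dot K=-\rho\dot C>0,\qquad \dot E=\mu,\qquad \dot\mu=2C+\rho\dot C .\tag{18}$$

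At $\rho=0$ we have $\epsilon=1-z^\Delta$, so

$$\dot\mu(0)=2C(0)=\int_0^1\frac{(1-z^\Delta)^2-(1-z)}{2z(1-z)}\,dz=H_{\Delta-1}-\tfrac12H_{2\Delta-1}=s(\Delta).\tag{19}$$

Because $K$ increases, (18) gives $C(\rho)\le C(0)-\rho/4K(\rho)$. We arrive at a bound on the whole branch:

$$\frac{d\mu}{d\rho}\le s(\Delta)-\frac{3\rho}{4K(\rho)}<s(\Delta)\qquad(\rho>0).\tag{20}$$

The integrand in (19) increases strictly with $\Delta$, and

$$s(1)=-\tfrac12,\qquad s(\tfrac74)=\tfrac\pi2-2\ln2-\tfrac15<0,\qquad s(2)=\tfrac1{12}.$$

Hence $s$ has a unique zero $\Delta_*$, which lies in $(7/4,2)$:

$$2H_{\Delta_*-1}=H_{2\Delta_*-1},\qquad \Delta_*\approx1.7862,\qquad m_*^2=\Delta_*(\Delta_*-2)\approx-0.3818 .\tag{21}$$

For $m^2\le m_*^2$, eq. (20) shows that $\mu$ decreases at every density. For $m^2>m_*^2$ it initially increases. Near the critical point,

$$\mu=\mu_c+s(\Delta)\langle O_+\rangle^2+O(\langle O_+\rangle^4).\tag{22}$$

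The coefficient of $\sqrt{\mu-\mu_c}$ in the condensate is thus $s^{-1/2}$. It equals $\sqrt{12}\approx3.46$ at $m^2=0$ and about $3.94$ at $m^2=-1/10$. These values and (21) account for the numbers $3.5$, $4.0$ and $-0.38$ obtained numerically in [7].

At $m^2=m_*^2$, eq. (20) gives $\ddot\mu(0)<0$. The exponent then changes, and $\langle O_+\rangle\propto(\mu_c-\mu)^{1/4}$.

### D. The largest chemical potential

Let $\xi=(1-z)^{k/2}$ with $k>0$. Expanding $\int z^\Delta(1-z)(\xi'-\xi u'/u)^2dz\ge0$ and using (4), we get

$$\int_0^1z^{\Delta-1}(\phi^2-\Delta^2)\xi^2dz\le4\int_0^1z^\Delta(1-z)\xi'^2dz=k\Delta\int_0^1z^{\Delta-1}\xi^2dz .$$

In the probability measure proportional to $z^{\Delta-1}(1-z)^k dz$, the mean of $\phi$ is therefore at most $\sqrt{\Delta(\Delta+k)}$. The mean of $V=\frac12\ln\frac{1-z}{z}$ is $\frac12(H_k-H_{\Delta-1})$.

Moreover $\phi>\mu+\rho V$, because the difference has derivative $Q-\rho<0$ and tends to zero at infinity. Hence

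$$\mu<\sqrt{\Delta(\Delta+k)}-\frac\rho2\,(H_k-H_{\Delta-1})\qquad\text{for all }k>0.\tag{23}$$

The choice $k=\Delta-1$ removes the density and gives

$$\mu<\sqrt{\Delta(2\Delta-1)}<\sqrt2\,\mu_c .\tag{24}$$

For a lower bound, set $\nu=\Delta-1=\sqrt{1+m^2}$. Expanding $\int rf(\psi_r+\psi/r)^2dr\ge0$ gives $\int rf\psi_r^2\,dr\ge\int r\psi^2dr$. Therefore

$$\rho K\ge\int\Big(\nu^2r\psi^2+\frac{\phi^2\psi^2}{r}\Big)dr\ge2\nu\int\phi\psi^2dr=\nu\int r\,dQ .\tag{25}$$

Let $X=\int r\,d\epsilon$. Since $V<\ln r$, Jensen's inequality gives $2C=-\int V\,d(\epsilon^2)\ge-\ln2X$. By (15),

$$\mu\ge\nu X-\rho\ln2X\ge\rho-\rho\ln(2\rho/\nu).$$

Combining this with (23) at $k=\rho^2$, we obtain

$$\mu=-\rho\ln\rho+O(\rho)\qquad(\rho\to\infty).\tag{26}$$

So the branch is eventually driven to $\mu\to-\infty$ for every mass, and $\mu$ attains a maximum $\mu_{\max}$ on $\rho\ge0$.

It remains to show that $\sqrt2$ cannot be lowered. We compare with a Thomas–Fermi profile. Put $\rho=\nu\eta$ and

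$$M(\eta)=\min_{x>0}\Big(\sqrt{1+x}-\frac\eta2\ln x\Big).$$

The minimum is attained where $\eta=x/\sqrt{1+x}$, and $M(1/\sqrt2)=\sqrt2$. Taking $k=\nu x$ in (23) shows that $\limsup_{\nu\to\infty}\mu(\nu\eta)/\nu\le M(\eta)$.

Let $\varphi$ equal $\nu r$ for $r^2\le1+x$, and continue it along its tangent as a function of $V$. The slope of this tangent is $\rho$. Since $r$ is convex in $V$, we have $\varphi\le\nu r$. Insert this in (25), integrate by parts, and use $\frac12Q^2-Q\varphi_V\ge-\frac12\varphi_V^2$. The result is

$$\int_0^{\nu\eta}\mu\,d\rho=E(\nu\eta)\ge\frac{\nu^2}{4}\Big[3x+\ln(1+x)-\eta^2\ln x\Big]=\nu^2\int_0^\eta M .$$

The last equality follows by differentiating in $\eta$.

Suppose that $\mu_{\max}\le c\nu$ with $c<\sqrt2$ along a sequence $\nu\to\infty$. Fatou's lemma would give $\int_0^\eta M\le\int_0^\eta\min(c,M)$, which is false at $\eta=1/\sqrt2$. With (24), this proves

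$$\lim_{m\to\infty}\mu_{\max}/\mu_c=\sqrt2 .\tag{27}$$

### E. Uniqueness of the turning point

Let $m_*^2<m^2\le0$, so that $7/4<\Delta\le2$ and $0<s\le1/12$. By (19) and (26), $\dot\mu$ has a zero.

At any zero, (18) gives $C>0$. Concavity of $g$ then gives $K<g\le\Delta+s\rho/2$. By (20),

$$3\rho\le4sK\le\tfrac13\,(2+\rho/24),$$

so $\rho<1/4$. Let $\rho_t$ be the largest zero. We will prove that $\ddot\mu<0$ on $(0,\rho_t]$, so that there is no other zero.

On this interval $C>0$, and hence $\mu>K>\Delta$. From (6) and (7),

$$\mu-\phi_0=\rho\int_0^1\frac{\epsilon-(1-z)}{2z(1-z)}\,dz\le\frac\rho2H_{\Delta-1}\le\frac\rho2 .$$

Thus $\phi_0>\Delta-\rho/2>13/8$ and $\Delta^2-\phi_0^2<\rho\Delta$.

*The weight $W$ increases with $z$.* By (4), the function $y=-zu'/u$ satisfies

$$zy'=\frac{z}{1-z}\Big(y+\frac{\phi^2-\Delta^2}{4}\Big)-y(\Delta-1-y).\tag{28}$$

Its end values $y(0)=0$ and $y(1)=(\Delta^2-\phi_0^2)/4$ are both below $\rho\Delta/2$. With $y$ frozen at $\rho\Delta/2$, the right side of (28) has $z$ derivative

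$$\frac{2\rho\Delta+\phi^2-\phi Q-\Delta^2}{4(1-z)^2}\ge\frac{2\rho\Delta+\phi_0^2-\rho\phi_0-\Delta^2}{4(1-z)^2}>0 .$$

If $y$ exceeded $\rho\Delta/2$ on a maximal interval $(z_1,z_2)$, we would have $y'(z_1)\ge0\ge y'(z_2)$, contradicting this monotonicity. Hence $y\le\rho\Delta/2$. With (7),

$$\frac{zW'}{W}\ge\Delta-1-\rho\Delta-\frac{\rho\Delta}{\phi_0}\ge\frac{31}{52}\Delta-1>0 .$$

Define $w(z)=\int_0^zW$, $w_1=w(1)$ and $\hat w=w_1-w$. Since $W$ increases while $z^{1-\Delta}W$ decreases, we have for $\zeta\le x$

$$w(\zeta)\le\frac\zeta x\,w(x),\qquad \frac{w(x)}{P(x)}\le\frac{\phi(x)^2}{4(1-x)},\qquad \frac{\hat w(x)}{w_1}\le1-x^\Delta\le2(1-x).\tag{29}$$

Also $W=-\phi Q'$ implies $\hat w\le\phi Q$, so that

$$\hat w/R\le-\phi'/\phi\le\rho/(z\phi).\tag{30}$$

*The scalar field grows pointwise with $\rho$.* Now take $a=\dot u/u$ and $b=\dot\phi/\phi$. They are continuous on $[0,1]$ and satisfy (13), with $b(0)=1/\rho$ and $\int_0^1 Wb=0$. Integration gives

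$$-R\,b'(\zeta)=2\int_\zeta^1Wa,\qquad -P\,a'(x)=2\int_0^xWb=-2\int_0^1G(x,\zeta)\,b'(\zeta)\,d\zeta,\tag{31}$$

where $G(x,\zeta)=w(\min(x,\zeta))\,\hat w(\max(x,\zeta))/w_1\ge0$.

For small $\rho$, $a=1/2\rho+\dot U/U$ is positive. Suppose that $\min a=0$ at some first $\rho\le\rho_t$. Then (31) shows that $b$ and $a$ are nonincreasing, so $a(1)=0$.

Let $a_m=w_1^{-1}\int_0^1Wa$. Monotonicity gives $\int_\zeta^1Wa\le a_m\hat w(\zeta)$. By (30), $-b'\le2a_m\rho/(\zeta\phi)$. Inserting this in (31), splitting the integral at $\zeta=x$ and using (29), we find

$$-a'(x)\le4a_m\rho\Big[\int_0^x\frac{\zeta\,\phi(x)^2}{2x}\,\frac{d\zeta}{\zeta\,\phi(x)}+\int_x^1\frac{\phi(x)^2(1-\zeta)}{2(1-x)}\,\frac{d\zeta}{x\,\phi_0}\Big]=a_m\rho\Big[2\phi+\frac{(1-x)\phi^2}{x\,\phi_0}\Big].$$

We also have $w(x)/w_1\le x$ by (29) and $\phi\le\phi_0-\rho\ln x$ by (7). Therefore

$$a_m=\int_0^1\frac{w}{w_1}(-a')\,dx\le a_m\,\rho\Big(\frac32\phi_0+2\rho+\frac{7\rho^2}{4\phi_0}\Big)\le\frac9{10}\,a_m .$$

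Hence $a\equiv0$ and $b\equiv1/\rho$, which contradicts $\int Wb=0$. So $a>0$ throughout $(0,\rho_t]$.

*The chemical potential is concave.* The functions $a_2=\ddot u/u$ and $b_2=\ddot\phi/\phi$ obey

$$(Pa_2')'=-2W(b_2+b^2+2ab),\qquad (Rb_2')'=2W(a_2+a^2+2ab).$$

We form Wronskians with (13). The only nonzero boundary term is $R(bb_2'-b_2b')=\ddot\phi\,\dot Q-\dot\phi\,\ddot Q$, which tends to $\ddot\mu$ at $z=0$. This gives

$$\int_0^1W(ab_2-a_2b+ab^2+2a^2b)=0,\qquad 2\int_0^1W(a_2b-ab_2+a^2b+2ab^2)=-\ddot\mu .$$

Eq. (13) also gives $\int Wa^2b=\int aPa'^2$. Eliminating $a_2$ and $b_2$, we obtain

$$\frac{d^2\mu}{d\rho^2}=-6\int_0^1a\,\big(Pa'^2+Wb^2\big)\,dz<0 .\tag{32}$$

Thus $\rho_t$ is the only turning point.

Finally, $K\le2+1/96$ on $(0,\rho_t]$. Integrating (20) yields

$$\mu_{\max}-\mu_c\le\tfrac23s^2\big(2+\tfrac1{96}\big)<0.01 .\tag{33}$$

### F. Phases at fixed chemical potential

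Table I collects the resulting number of solutions. For $m^2\le m_*^2$ one has $\mu_{\max}=\mu_c$, and the branch at $\mu=\mu_c$ reduces to the insulator.

**TABLE I.** Number of nodeless solutions with $\rho>0$.

| | $\mu<\mu_c$ | $\mu_c<\mu<\mu_{\max}$ | $\mu>\mu_{\max}$ |
|---|---|---|---|
| $-1<m^2\le m_*^2$ | 1 | empty range | 0 |
| $m_*^2<m^2\le0$ | 1 | 2 | 0 |
| $m^2>0$ | at least 1 | at least 2 | 0 |

By part A, the least grand potential at charge $\rho$ and external chemical potential $\mu_{\rm ext}$ is $E(\rho)-\mu_{\rm ext}\rho$. Its derivative is $\mu(\rho)-\mu_{\rm ext}$. A solution with $\dot\mu>0$ is a local minimum of this function, and a retrograde solution is the top of a barrier. The instability inferred in [7] is thus an instability against exchange of charge with a reservoir.

By (26), the same function is unbounded below for every mass. At fixed chemical potential, even the forward part of the branch is only metastable in the probe model.

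The threshold depends on the reference scale in (3). If $\ln r$ is replaced by $\ln(r/\Lambda)$, then $\mu$ becomes $\mu+\rho\ln\Lambda$. By (19) and (20), the whole branch is then retrograde exactly when

$$s(\Delta)\le-\ln\Lambda .$$

Since $s>-1/2$, no mass has a retrograde onset once $\Lambda\ge\sqrt e$. The value (21) belongs to the choice $\Lambda=1$ made in [7]. Existence, uniqueness and stability at fixed charge hold for every $\Lambda$.

## IV. CONCLUSIONS

We determined the nodeless superconducting branch of the probe model in the three dimensional AdS soliton at all densities. At fixed charge, a unique energy minimizing condensate exists for every mass above the Breitenlohner–Freedman bound.

The numerical threshold $m^2\approx-0.38$ is the root of $2H_{\Delta-1}=H_{2\Delta-1}$. It decides whether the chemical potential increases anywhere on the branch. When it does increase, it stays below $\sqrt{\Delta(2\Delta-1)}$ and eventually falls as $-\rho\ln\rho$. For $m_*^2<m^2\le0$ the branch turns exactly once, less than $0.01$ above the critical chemical potential.

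We have not proved that the turning point is unique for $m^2>0$. Our stability statement is an energy estimate and does not include global existence for the time dependent equations. All results are in the probe limit, and backreaction is expected to modify the branch at sufficiently large density.
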